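\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\bw{\mathbf{w}}
\newcommand\bt{\mathbf{\Theta}}
\newcommand\Mod{\mathrm{Mod}}

\title{Capping off with weights and the fillability of open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capping off boundary components of an open book gives obstructions to symplectic fillability. For products of powers of Dehn twists, we show that these obstructions belong to a larger family, indexed by rational weights on the boundary components. The new obstructions are sharp in cases where capping off detects nothing. In every positive genus we find open books with four binding components which are not weakly fillable and have vanishing Ozsv\'ath--Szab\'o invariant, although every open book obtained from them by capping off is Stein fillable and all fractional Dehn twist coefficients, before and after capping, are arbitrarily large. We also prove Baldwin's conjecture on genus one open books with Anosov monodromy.
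\end{abstract}

\maketitle

\section{Introduction}

By Giroux's correspondence \cite{Gi}, a contact 3-manifold is encoded by a mapping class $\phi$ of a compact surface $S$. One would like to read off from $\phi$ whether the contact structure is fillable. When the binding is connected and $\phi$ is pseudo-Anosov, a single number nearly decides this. The contact structure is overtwisted if the fractional Dehn twist coefficient (FDTC) of $\phi$ is negative, and it is weakly fillable if the FDTC is at least one \cite{HKM2}.

Baldwin asked whether the second statement survives for genus one open books with disconnected binding \cite[Question 7.3]{Bal}. This case is not a marginal one: several of the proposed candidates for large support genus have turned out to have genus one open books \cite{St}. Baldwin and Etnyre answered the question in the negative \cite{BE}, by means of the operation of capping off studied in \cite{Bal}. Their open books have large FDTCs, but become overtwisted when one boundary component is filled with a disk.

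This suggests a repair. By a \emph{capping} of $(S,\phi)$ we mean an open book obtained by capping off some, but not all, of the boundary components of $S$. It is \emph{proper} if at least one component is capped off.

\begin{question}\label{q}
Is capping off the only obstruction, up to bounded twisting? That is, for $S$ of positive genus, is there an $N$ such that $(S,\phi)$ is fillable whenever all FDTCs of all its cappings exceed $N$?
\end{question}

We show that the answer is no, and we identify further obstructions which account for the failure.

Let $S=S_{g,r}$, with $g\geq 1$ and boundary components $B_1,\dots,B_r$, $r\geq 2$. We write $t_\gamma$ for the right-handed Dehn twist around $\gamma$, $t_j$ for the twist around $B_j$, and $c(S,\phi)$ for the Ozsv\'ath--Szab\'o invariant \cite{OS5} in $\widehat{HF}$ with $\zz/2$ coefficients. Let $D\subset S$ be a planar subsurface bounded by $B_1,\dots,B_r$ and one more curve $\delta$. We say that a curve $\gamma\subset D$ \emph{surrounds} $B_1$ if it separates $B_1$ from $\delta$. Given weights $u_2,\dots,u_r$, let $u(\gamma)$ be the sum of the $u_j$ over those $B_j$ which lie on the same side of $\gamma$ as $B_1$. Our main theorem is the following.

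\begin{theorem}\label{thm:main}
Fix curves $\gamma_1,\dots,\gamma_m\subset D$ surrounding $B_1$, a mapping class $\psi$ supported outside $D$, and positive rational weights $u_2,\dots,u_r$. There is a constant $C$ with the following property. Let
$$\phi=\psi\cdot t_{\gamma_1}^{n_1}\cdots t_{\gamma_m}^{n_m}\cdot t_2^{k_2}\cdots t_r^{k_r}$$
for any integers $n_i$ and $k_j$. If $c(S,\phi)\neq 0$, or if the contact structure supported by $(S,\phi)$ is weakly fillable, then
\begin{equation}\label{eq:main}
\sum_{i=1}^m n_i\,\max\{0,\,1-u(\gamma_i)\}\ \geq\ -C.
\end{equation}
\end{theorem}

Suppose for a moment that each weight is $0$ or $1$. Up to a bounded error, the left side of \eqref{eq:main} is then the FDTC around $B_1$ after the components of weight $0$ are capped off. So one may think of a component of weight $u_j\in(0,1)$ as partially capped off. The intermediate weights carry new information, and this information can be exact.

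\begin{theorem}\label{thm:sharp}
Let $g\geq1$ and $r\geq 4$. There are a constant $C$ and monodromies $\phi_{K,n,L}$ of $S_{g,r}$, defined for integers $K,n\geq0$ and $L\geq (r-2)n$, with the following properties.
\begin{enumerate}
\item If $K\geq\binom{r-1}{2}n$, then the open book is Stein fillable.
\item If $K<\binom{r-1}{2}n-C$, then it is not weakly fillable and its Ozsv\'ath--Szab\'o invariant vanishes.
\item In every capping which retains $B_1$, the FDTC around $B_1$ is at least $K-(r-2)n-C$. All other FDTCs of all cappings tend to infinity with $L$.
\item If $r=4$ and $K\geq 2n$, then every proper capping is Stein fillable.
\end{enumerate}
\end{theorem}

Thus the twisting around $B_1$ needed for fillability can exceed what the FDTCs of the cappings predict by a factor of $(r-1)/2$. Taking $n$ large and $K$ between the two thresholds, we obtain the following.

\begin{corollary}\label{cor:no}
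Question \ref{q} has a negative answer for every $g\geq 1$ and $r\geq4$. For $r=4$, the counterexamples can be chosen so that all of their proper cappings are Stein fillable.
\end{corollary}

The proof of Theorem \ref{thm:main} begins by remembering what capping off forgets. Cap off $B_2,\dots,B_r$ and mark the centers of the disks. The monodromy then defines a closed braid $\bar\phi$ in an open book with connected binding, and this braid has an invariant in knot Floer homology, due to Baldwin, Vela-Vick and V\'ertesi \cite{BVV}. We define the \emph{defect} $d(\bar\phi)\in\{0,1,\dots,\infty\}$ to be the largest power of $U$ which divides this invariant modulo torsion.

\begin{theorem}\label{thm:cap}
If $c(S,\phi)\neq0$, then $d(\bar\phi)=0$.
\end{theorem}

This comes from Baldwin's triple diagram with extra basepoints. It is a relative of the criteria of Golla \cite{Go} and of Mark and Tosun \cite{MT} for positive contact surgery on knots.

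The point of passing to braids is that the defect makes sense when the marked points are permuted, which binding components cannot be, and a half twist changes it by a bounded amount. A fixed number of half twists makes the curves $\gamma_i$ concentric, and for concentric twists the defect can be estimated from a single arc. Piecewise linear functions like those in \eqref{eq:main} occur in Hassett's moduli spaces of weighted curves \cite{Ha} and in the homogenized $\Upsilon$ invariant of braids \cite{FHu}. We use neither theory.

In the positive direction, Baldwin singled out the genus one open books whose invariant foliations have two singularities on each boundary component. For these, no obstruction of the above kind appears.

\begin{theorem}\label{thm:anosov}
Let $\phi$ be a pseudo-Anosov monodromy of $S_{1,r}$ whose invariant foliations have two singularities on each boundary component. If all FDTCs of $\phi$ are at least $1$, then the supported contact structure has a weak filling with $b_2^+>0$.
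\end{theorem}

\begin{corollary}[{\rm Conjecture 7.4 of \cite{Bal}}]\label{cor:conj}
Suppose $(M,\xi)$ is supported by a genus one open book with pseudo-Anosov monodromy having two singularities on each boundary component, and that $b_1(M)=0$. Then $\xi$ has a strong filling with $b_2^+>0$ if and only if $c^+(\xi)$ fails to lie in the image of some power of $U$.
\end{corollary}

Theorem \ref{thm:anosov} is close to known results. Taut foliations on these manifolds were constructed by Gabai and Zung \cite{Zu} when the monodromy preserves the orientations of the invariant foliations, and Zhao \cite{Zh} studied the case where it reverses them. Kazez and Roberts \cite{KR} relate such foliations to open books. We give a direct proof, which treats both cases at once.

We do not obtain a characterization of fillability. Theorem \ref{thm:main} concerns products of a fixed number of powers of twists, and we do not know whether its inequalities are sufficient beyond the family in Theorem \ref{thm:sharp}. Question \ref{q} remains open for $r=2$ and $r=3$.

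\section{Capping off and the braid invariant}\label{sec:cap}

\subsection{Heegaard diagrams and the defect}
Let $F$ be a compact surface of genus $g\geq 1$ with connected boundary, and let $P$ be a set of $n\geq1$ interior points. Write $\Mod(F,P)$ for the group of mapping classes which fix $\partial F$ pointwise and $P$ as a set. An element $h$ of this group defines a closed braid in the open book $(F,h)$.

A \emph{basis} for $(F,P)$ is a collection of disjoint arcs $a_1,\dots,a_N$ in $F\setminus P$ which cut $F$ into $n$ disks, each containing one point of $P$. Let $b_i$ be the standard push-off of $a_i$, meeting it once, as in \cite{HKM3,Bal}. On $\Sigma=F_{1/2}\cup -F_0$, set
$$\alpha_i=a_i\times\{1/2\}\,\cup\, a_i\times\{0\},\qquad \beta_i=b_i\times\{1/2\}\,\cup\, h(b_i)\times\{0\}.$$
Place basepoints $\bz=P\times\{1/2\}$ and $\bw=P\times\{0\}$. Let $x_i$ be the point of $\alpha_i\cap\beta_i$ on $F_{1/2}$, and let $\bx=\{x_1,\dots,x_N\}$.

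Let $R=(\zz/2)[[U]]$, and let $C(h)$ be the Floer complex of $(\Sigma,\beta,\alpha)$ over $R$ which counts disks with $n_\bz=0$, weighted by $U^{n_\bw}$. Two opposite quadrants at each $x_i$ lie in regions containing points of $\bz$. It follows that the diagram is admissible and that no disk leaves $x_i$. In particular, $\bx$ is a cycle. We rely on two known facts.
\begin{enumerate}
\item[(A)] The module $H_*(C(h))$, with its element $[\bx]$, depends up to isomorphism only on $h\in\Mod(F,P)$, and not on the basis \cite[Section 3]{BVV}. (That paper uses one variable for each point of $\bw$. We set these equal and complete.)
\item[(B)] For any open book, perform the same construction with disjoint arcs which cut the page into disks, with one point of $\bz$ in each disk and no $\bw$. Then $[\bx]\neq0$ in the resulting homology over $\zz/2$ if and only if the contact invariant is non-zero \cite{HKM3}, \cite[Section 2]{KMVW}.
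\end{enumerate}

We define $d(h)$ to be the least order of vanishing of $\epsilon(\bx)$, taken over all $R$-linear chain maps $\epsilon:C(h)\to R$, where $R$ has zero differential. Since $R$ is a principal ideal domain, this is the largest power of $U$ dividing $[\bx]$ modulo torsion. It is infinite exactly when $[\bx]$ is torsion.

\begin{lemma}\label{lem:norm}
For $h,k\in \Mod(F,P)$, we have $d(khk^{-1})=d(h)$ and $d(hk)\leq d(h)+d(k)$. If $\sigma$ is a half twist exchanging two points of $P$, then $d(\sigma)$ and $d(\sigma^{-1})$ are finite.
\end{lemma}

\begin{proof}
Conjugation amounts to a change of basis, so the first claim follows from (A).

The second is proved as in \cite{Bal8}. Let $b_i'$ be a push-off of $b_i$, and let $\beta_i'=b_i'\times\{1/2\}\cup hk(b_i')\times\{0\}$. Then $(\beta,\alpha)$, $(\beta',\beta)$ and $(\beta',\alpha)$ are diagrams for $h$, $k$ and $hk$. Denote their distinguished points by $y_i$, $\theta_i$ and $x_i$. These are the vertices of a small triangle $\Delta_i$.

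Six regions surround $\Delta_i$. The one opposite the vertex $x_i$ and the one across the edge $y_i\theta_i$ contain points of $\bz$. Consider a non-negative triangular domain with $n_\bz=0$ and a corner at $x_i$. Let $m$ be its multiplicity on $\Delta_i$. Let $e,e'$ be its multiplicities across the edges $x_i\theta_i$ and $x_iy_i$, and let $f,f'$ be those opposite the vertices $\theta_i$ and $y_i$. The corner conditions are
\begin{equation}\label{eq:local}
m=e+e'+1,\qquad m+f-e\in\{0,1\},\qquad m+f'-e'\in\{0,1\}.
\end{equation}
They force $m=1$ and $e=e'=f=f'=0$. Hence the only non-negative domain with $n_\bz=0$ and a corner at $\bx$ is $\sum\Delta_i$. The homogeneous version of \eqref{eq:local} shows that the triple diagram is admissible.

Counting triangles therefore gives a chain map $C(hk)\to C(h)\otimes C(k)$ which sends $\bx$ to $\by\otimes\bt$. Composing it with the tensor product of two chain maps to $R$ proves the inequality.

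Finally, let $h=\sigma^{\pm1}$. The closed braid lies in the open book $(F,\mathrm{id})$ and is null-homologous. So $n_\bw$ vanishes on periodic domains with $n_\bz=0$, and the complex has an Alexander grading. If $[\bx]$ were torsion, then $U^l\bx$ would be the boundary of a chain with polynomial coefficients, for some $l$. Setting $U=1$ and using (B), we would conclude that $c(F,\mathrm{id})=0$. But $(F,\mathrm{id})$ is Stein fillable.
\end{proof}

All half twists are conjugate, so there is a finite $d_0$ which bounds $d(\sigma^{\pm1})$ for every $\sigma$. Since $hk=(h\sigma^{\pm1}k)(k^{-1}\sigma^{\mp1}k)$, Lemma \ref{lem:norm} gives
\begin{equation}\label{eq:delete}
d(hk)\leq d(h\sigma^{\pm1}k)+d_0.
\end{equation}

\subsection{The map induced by capping off}
Let $F$ be obtained from $S$ by capping off $B_2,\dots,B_r$, let $P=\{p_2,\dots,p_r\}$ be the centers of the disks, and let $\bar\phi\in\Mod(F,P)$ be the extension of $\phi$.

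\begin{proof}[Proof of Theorem \ref{thm:cap}]
Choose a basis $a_1,\dots,a_N$ for $(F,P)$ which misses the capping disks. In the complementary disk containing $p_j$, choose an arc $e_j\subset S$ from $B_j$ to $B_1$. The arcs $a_i$ and $e_j$ cut $S$ into $r-1$ disks. They give a diagram $(\Sigma_S,\beta,\alpha,\bz)$ for $(S,\phi)$, with a basepoint $z_j$ in each disk. Call its complex $\widehat C$ and its distinguished generator $\by$. By (B), there is a chain map $\epsilon:\widehat C\to\zz/2$ with $\epsilon(\by)=1$.

We form a third set of curves $\beta'$ as in \cite[Section 2]{Bal}. For each $a_i$, take the curve built from a second push-off and $\phi$. For each $e_j$, take a circle $\rho_j\subset S_{1/2}$ parallel and close to $B_j$. Put a basepoint $w_j$ between $\rho_j$ and $B_j$, outside the thin strip between $e_j$ and its push-off. Let $C'$ be the complex of $(\Sigma_S,\beta',\alpha,\bz,\bw)$ over $R$, and let $\bx'$ be its generator on $S_{1/2}$.

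In both $(\beta,\alpha)$ and $(\beta,\beta')$, the points $w_j$ and $z_j$ lie in the same region. The diagram $(\beta,\beta')$ is a standard one for a connected sum of copies of $S^1\times S^2$, and its generator $\bt$ on $S_{1/2}$ is a cycle. So counting triangles with a corner at $\bt$ and $n_\bz=0$, weighted by $U^{n_\bw}$, defines a chain map
$$f:C'\to\widehat C\otimes R.$$
The triple diagram is admissible, exactly as in \cite[Lemma 2.2]{Bal}.

We claim that $f(\bx')\equiv\by$ modulo $U$. Consider a non-negative domain with a corner at $\bx'$ and $n_\bz=n_\bw=0$. Near each $a_i$ it is the small triangle, by \eqref{eq:local}. The circle $\rho_j$ cuts a small triangle from the thin strip along $e_j$. Let $m$ be the multiplicity on this triangle, $m'$ that in the strip across $\rho_j$, and $m''$ that in the strip beyond the crossing of $e_j$ with its push-off. All other adjacent regions contain $z_j$ or $w_j$. The corner conditions read $m=m'+1$ and $m+m''\in\{0,1\}$, so $m=1$ and $m'=m''=0$. The domain is thus the sum of the small triangles, which proves the claim. It follows that $\epsilon(f(\bx'))$ is a unit of $R$.

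It remains to compare $C'$ with $C(\bar\phi)$. The surface $\Sigma_S$ is obtained from $\Sigma$ by attaching tubes from $p_j\times\{1/2\}$ to $p_j\times\{0\}$, and $\rho_j$ is the meridian of the $j$th tube. Drag the foot of this tube on $-F_0$ along $e_j\times\{0\}$ into the region of $z_j$, leaving $w_j$ behind. Each time the foot crosses a $\beta'$ curve, that curve slides over $\rho_j$, away from all basepoints. At the end, the tubes are standard stabilizations, in the regions of $\bz$, of the diagram for $C(\bar\phi)$.

The triangle maps of these handleslides preserve the distinguished generator. Indeed, \eqref{eq:local} forces the small triangle near each $a_i$, and the rest of the domain is then confined to the thin regions between the $\rho_j$ and their translates, where there is a unique triangle of index zero. We obtain a chain map $C(\bar\phi)\to C'$ sending $\bx$ to $\bx'$. Composing it with $\epsilon\circ f$ shows that $d(\bar\phi)=0$.
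\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Concentric twists}
Let $A=\rr/\zz\times[0,1]$ be a collar of $\partial F=\rr/\zz\times\{0\}$ which contains $P$. Assume that the $n$ points of $P$ have distinct heights. For $l=0,\dots,n$, let $c_l\subset A$ be a horizontal circle with exactly $l$ points of $P$ below it. Let $a$ be a non-separating arc in $F\setminus P$ which meets $A$ in two vertical segments.

\begin{lemma}\label{lem:nested}
Let $h=t_{c_0}^{m_0}\cdots t_{c_n}^{m_n}h'$, where $h'\in\Mod(F,P)$ is the identity near $a$. Then for every integer $s\geq1$,
$$d(h)\ \geq\ -\sum_{l=0}^n m_l\max\{0,s-l\}.$$
\end{lemma}

\begin{proof}
Put $M_j=m_0+\dots+m_j$, with $M_j=M_n$ for $j>n$. The sum in the statement equals $H_s=M_0+\dots+M_{s-1}$.

If $M_n\geq 0$, then $H_s\geq H_n$ for $s>n$, so we may assume that $s\leq n$. We may also assume that $M_n\neq0$. For, $t_{c_n}$ is a product of right-handed twists around non-separating curves above $c_n$, so $d(t_{c_n})=0$ by Theorem \ref{thm:cap}. Replacing $h$ by $t_{c_n}h$ therefore does not increase $d$, and it does not change $H_1,\dots,H_n$.

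Extend $a=a_1$ to a basis. For $q\in\alpha_1\cap\beta_1$, write $[q]$ for the generator $\{q,x_2,\dots,x_N\}$. No disk leaves $x_2,\dots,x_N$, so a disk leaving $[q]$ is an immersed bigon between $\alpha_1$ and $\beta_1$ which misses $\bz$. Conversely, such a bigon lies in the union of $-F_0$ and the two thin strips between $a_1$ and $b_1$, so it misses the other $x_i$ and is counted. (This reduction to one arc is used in \cite{BV}.) We may therefore compute in the universal cover of $F$.

Fix an end of $a$, and let $\tilde a$ and $\tilde b$ be lifts of $a_1$ and $h(b_1)$ which start next to each other at this end. Using the thin strip, we regard them as starting at a common point $q_0$ over $x_1$. They begin in a lift $\rr\times[0,1]$ of $A$, where we take $\tilde a=\{0\}\times[0,1]$, with the positive direction to its right. In this strip $\tilde b$ is a graph over $\tilde a$. At the height of the $j$th point of $P$, its horizontal position is slightly greater than $M_{j-1}$.

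Beyond the strip, $\tilde b$ follows the translate of $\tilde a$ by the $M_n$th power of the boundary loop. Since $M_n\neq0$ and $a$ is essential, this is a different lift of $a$, and it ends in a different lift of $A$. So $\tilde a$ and $\tilde b$ meet only in the first strip.

List their intersection points in order as $q_0,v_1,q_1,v_2,\dots$. Here $\tilde b$ passes from the right of $\tilde a$ to its left at each $v_l$, and back at each $q_l$. As $\tilde b$ is a graph, the only bigons are those between consecutive points. Both bigons at $v_l$ leave $v_l$. This is the familiar direction: when $h$ sends $a$ to the left, the bigon from $v_1$ to $q_0$ is the one which kills the contact class \cite{HKM3}.

For a point $q$ of $\tilde a$, let $H(q)$ be the number of lifts of $P$ lying between $\tilde a$ and $\tilde b$ below $q$, counted positively on the right of $\tilde a$ and negatively on the left. The $j$th point of $P$ contributes $M_{j-1}$. So $H$ equals $H_s$ just above the $s$th point of $P$. We have
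$$\partial[v_l]=U^{H(v_l)-H(q_{l-1})}[q_{l-1}]+U^{H(v_l)-H(q_l)}[q_l],$$
where the second term is absent if $v_l$ is the last intersection point.

Let $\epsilon:C(h)\to R$ be a chain map. By induction on $l$,
$$\epsilon[q_l]=U^{H(q_l)}\epsilon(\bx).$$
If $M_n<0$, the last intersection point is some $v_l$. Then $\epsilon[q_{l-1}]=0$, so $\epsilon(\bx)=0$ and $d(h)=\infty$. If $M_n>0$, then $H$ attains its minimum at some $q_l$, and $H(q_l)\leq H_s$. Since $\epsilon[q_l]\in R$, the order of $\epsilon(\bx)$ is at least $-H_s$.
\end{proof}

\subsection{Products of twists}
We use the following standard facts. Composing the monodromy with right-handed twists around homologically non-trivial curves is Legendrian surgery. It preserves weak fillability \cite{EH} and the non-vanishing of $c$ \cite{OS5}. A weakly fillable contact structure on a rational homology sphere is strongly fillable \cite{OO}, and a strongly fillable one has $c\neq0$ \cite{Gh}.

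\begin{proof}[Proof of Theorem \ref{thm:main}]
We first reduce to the case where $\psi=\mathrm{id}$ and $c(S,\phi)\neq0$. Let $\kappa$ be the product of the twists around a chain of $2g$ curves in $S\setminus D$, so that $\kappa^{4g+2}=t_\delta$. By this relation, there is an $N$ depending only on $\psi$ such that $\psi^{-1}t_\delta^N$ is a product of right-handed non-separating twists. We may therefore replace $\psi$ by $t_\delta^N\kappa$, and we may increase the $k_j$, without losing either hypothesis.

For large $k_j$, the resulting 3-manifold is a rational homology sphere. Indeed, its first homology is the cokernel of the variation map $H_1(S,\partial S)\to H_1(S)$. On the classes in $S\setminus D$ this map is $\kappa_*-I$, which is rationally invertible. On arcs from $B_1$ to the $B_j$, it is given by a fixed matrix plus $\pm\mathrm{diag}(k_j)$. So the invariant $c$ is now non-zero under either hypothesis, and it remains so when $t_\delta^N\kappa$ is replaced by $t_\delta^{N+1}$. Since $\delta$ surrounds $B_1$, we can add it to the list of the $\gamma_i$. This changes the left side of \eqref{eq:main} by at most $N+1$.

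Write $u_j=w_j/s$ with $w_j$ and $s$ positive integers. Glue to each $B_j$, $j\geq2$, a disk $E_j$ with $w_j$ holes, and extend $\phi$ by the identity. This takes a connected sum with copies of the Stein fillable $S^1\times S^2$, so $c$ is still non-zero. Now cap off all of these holes. We obtain a surface $F$ with $n=\sum w_j$ marked points, and Theorem \ref{thm:cap} gives
$$d(t_{\gamma_1}^{n_1}\cdots t_{\gamma_m}^{n_m}h')=0,\qquad\text{where } h'=\prod_j t_{\partial E_j}^{k_j}.$$
The surface $D$ has become a collar $A$ of $\partial F$. Choose its product structure, and an arc $a$, as in the previous subsection and so that $a$ misses the disks $E_j$. Then $h'$ is the identity near $a$.

The curve $\gamma_i$ is parallel in $A$ to $\partial F$, and it has $l_i=s\,u(\gamma_i)$ marked points below it. Hence $\gamma_i=g_i(c_{l_i})$ for some element $g_i$ of the braid group of $A$. The quotient of this group by the subgroup generated by all half twists is $\zz$, measured by the total winding around $A$. Pushing one marked point around its horizontal circle has winding one and fixes every $c_l$. So we can take $g_i$ to be a product of half twists and their inverses, say $N_i$ of them. The $N_i$ do not depend on the exponents.

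Write $t_{\gamma_i}^{n_i}=g_i\,t_{c_{l_i}}^{n_i}\,g_i^{-1}$, and delete the half twists one at a time. By \eqref{eq:delete},
$$d\big(t_{c_{l_1}}^{n_1}\cdots t_{c_{l_m}}^{n_m}h'\big)\leq 2d_0\sum_i N_i.$$
Lemma \ref{lem:nested} now gives $\sum_i n_i\max\{0,s-l_i\}\geq-2d_0\sum_iN_i$. Dividing by $s$ yields \eqref{eq:main}.
\end{proof}

\section{An exact threshold for fillability}\label{sec:sharp}

Draw $D$ as a round disk bounded by $\delta$, with $B_1$ at its center and $B_2,\dots,B_r$ arranged around it. Join $B_1$ to each $B_j$ by a radial segment. Let $\tau_j$ be the twist around the curve which encloses $B_1$, $B_j$ and the segment between them. Let $\tau_{jk}$ be the twist around the curve which encloses $B_1$, $B_j$, $B_k$ and their two segments. Define
$$\Lambda_{jk}=\tau_j^{-n}\,\tau_{jk}^{(r-2)n}\,\tau_k^{-n},\qquad \phi_{K,n,L}=t_1^K\,(t_2\cdots t_r)^L\prod\Lambda_{jk}.$$
The product has one factor for each two-element subset of $\{2,\dots,r\}$, in any fixed order. For $r=4$, we take it to be $\Lambda_{23}\Lambda_{34}\Lambda_{42}$.

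\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Let $Z=t_1t_jt_k\tau_{jk}$. This element commutes with $\tau_j$ and $\tau_k$, and the lantern relation gives $Z=\tau_j\tau_kt_e$ for a curve $e$ enclosing $B_j$ and $B_k$. Therefore
$$\tau_j^{-n}Z^n\tau_k^{-n}=(\tau_kt_e)^n\tau_k^{-n},$$
which is a product of $n$ conjugates of $t_e$. It follows that $(t_1t_jt_k)^n\Lambda_{jk}$ is a product of right-handed twists around homologically non-trivial curves. There are $\binom{r-1}{2}$ factors $\Lambda_{jk}$, and each index occurs in $r-2$ of them. So $\phi_{K,n,L}$ is such a product when $K\geq\binom{r-1}{2}n$ and $L\geq(r-2)n$, and the open book is Stein fillable.

(2) Apply Theorem \ref{thm:main} with all weights equal to $1/2$. The twists $t_1$, $\tau_j$ and $\tau_{jk}$ have coefficients $1$, $1/2$ and $0$ in \eqref{eq:main}. The inequality reads $K-\binom{r-1}{2}n\geq -C$.

(3) The FDTC around a boundary component $B$ is a homogeneous quasimorphism of defect at most one. Its value on a Dehn twist is $1$ if the curve is parallel to $B$ and $0$ otherwise \cite{IK}. Cap off $q$ of the components $B_2,\dots,B_r$. Then $\tau_j$ becomes $t_1$ exactly when $B_j$ is capped, and $\tau_{jk}$ becomes $t_1$ exactly when both $B_j$ and $B_k$ are. Up to an error depending only on $r$, the FDTC around $B_1$ is
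$$K-(r-2)n\left(q-\binom q2\right)\ \geq\ K-(r-2)n.$$
Increasing $L$ by one increases the FDTC around each other component by one, in any capping.

(4) Let $r=4$ and cap off $B_4$. Then $\tau_4$, $\tau_{34}$, $\tau_{42}$ and $\tau_{23}$ become $t_1$, $\tau_3$, $\tau_2$ and $t_\delta$. The product $\Lambda_{23}\Lambda_{34}\Lambda_{42}$ becomes
$$(\tau_2^{-n}t_\delta^{2n}\tau_3^{-n})(\tau_3^{n}t_1^{-n})(t_1^{-n}\tau_2^{n})=t_1^{-2n}t_\delta^{2n}.$$
So for $K\geq2n$ the capped monodromy is a product of right-handed twists around curves in $D$. The same holds when $B_2$ or $B_3$ is capped off, since permuting the three factors cyclically is a conjugation. If we cap off $B_1$ instead, then $\tau_j$ becomes $t_j$, and the same conclusion holds because $L\geq2n$.

This property persists under further capping. Each curve which occurs is null-homotopic, or homologically non-trivial, or parallel to $\delta$, and $t_\delta$ is a product of right-handed non-separating twists. Hence all proper cappings are Stein fillable.
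\end{proof}

\section{Capping off and Anosov open books}\label{sec:anosov}

A monodromy $\phi$ as in Theorem \ref{thm:anosov} comes from puncturing a hyperbolic matrix $A\in SL_2(\zz)$ at fixed points $P_1,\dots,P_r$ of $T^2$ \cite[Remark 7.2]{Bal}. Let
$$M_A=(T^2\times\rr)/\big((v,t+1)\sim(Av,t)\big),$$
and let $L_i\subset M_A$ be the closed orbit through $P_i$. The open book is a Dehn filling of the complement of the $L_i$. On the $i$th boundary torus, let $\lambda_i$ be the oriented boundary of a page and $\mu_i$ the meridian of the filling. Let $\zeta_i$ be the real homology class of the degeneracy slope. We normalize so that $dt(\mu_i)=dt(\zeta_i)=1$. The FDTC $c_i$ is then determined by $\zeta_i=\mu_i+c_i\lambda_i$.

Our plan is to find a negative contact structure on the open book, together with a closed 2-form which dominates both it and the supported contact structure. The surgery in the proof is modeled on that of Foulon and Hasselblatt \cite{FH}, and the use of closed transversals goes back to Sullivan \cite{Su}.

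\begin{proof}[Proof of Theorem \ref{thm:anosov}]
\emph{Step 1: a negative contact structure on $M_A$.}
A family $\eta_t$ of linear 1-forms on $T^2$ with $\eta_{t+1}=A^*\eta_t$ defines a 1-form $\eta$ on $M_A$. It is contact if $\eta_t\wedge\dot\eta_t\neq0$, and its sign is determined by the direction in which $\eta_t$ rotates. Let $dx$ and $dy$ be eigenforms of $A^*$, with eigenvalues $\nu$ and $\nu^{-1}$. If $\nu>0$, take $\eta_t=\nu^tdx\pm\nu^{-t}dy$. If $\nu<0$, let $\eta_t$ turn monotonically through half a revolution, from $dx$ to $\nu\,dx$, as $t$ goes from $0$ to $1$. In each case, choose the sign or the direction which makes $\eta$ a negative contact form.

The orbits $L_i$ are Legendrian. Their contact framings $\ell_i$ satisfy $\zeta_i=\ell_i+\rho\lambda_i$, where $\rho=0$ if $\nu>0$ and $\rho=\pm1/2$ if $\nu<0$. Since $c_i\equiv\rho$ modulo $1$ and $c_i\geq1$, we have $c_i\geq\rho+1$. Adding right-handed boundary twists is Legendrian surgery, which preserves the conclusion. So we may assume that $c_i=\rho+1$, that is, $\mu_i=\ell_i-\lambda_i$.

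\emph{Step 2: the surgery.}
Near $L_i$, the functions $Z=\eta_t(v-P_i)$, $Q=\dot\eta_t(v-P_i)$ and $t$ are coordinates in which $\eta=dZ-Q\,dt$. After scaling $\eta$, the regions $|Z|,|Q|\leq2$ are embedded and disjoint.

Choose a smooth function $\chi_1:\rr^2\setminus\{0\}\to\rr/\zz$ with the following properties:
\begin{itemize}
\item it vanishes where $z\leq-1/2$ and where $|p|\geq1/2$;
\item where $z\geq1/2$, it is a function of $p$ alone, with even derivative and degree $\pm1$;
\item near the origin, it equals $\pm\arg(z+ip)/2\pi$.
\end{itemize}
For small $\varepsilon>0$, let $\chi(z,p)=\chi_1(z,p/\varepsilon)$ and $G(p)=\int_{-\infty}^p q\,\partial_p\chi(1,q)\,dq$. The function $G$ is of size $O(\varepsilon)$, and it vanishes for $|p|\geq\varepsilon/2$. Let
$$V=\{(z,p,s)\ :\ |p|\leq\varepsilon,\ -1\leq z\leq 1-G(p),\ s\in\rr/\zz\}.$$
Replace the solid torus $\{|Z|\leq1,\ |Q|\leq\varepsilon\}$ by $V$. We glue by
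$$(Z,Q,t)=(z+G(p),\,p,\,s+\chi)$$
near the side $z=1-G(p)$, and by $(Z,Q,t)=(z,p,s)$ near the other three sides. This pulls $dZ-Q\,dt$ back to $dz-p\,ds$. So $\eta$ extends over $V$ as a negative contact form.

The function $t$ extends as $s+\chi$ over the complement of the core of $V$, and it defines an open book. Let $R_0$ be the radial coordinate given by $R_0^2=z^2+(p/\varepsilon)^2$. Choose the overall sign of $\chi_1$ so that $ds\wedge dR_0\wedge d\chi>0$ near the core. The binding is then oriented by $\partial_s$. Both $\ell_i$ and $\lambda_i$ are homologous in $V$ to the core, so the meridian is $\ell_i-\lambda_i$. Doing this for every $i$ thus produces the given open book. Call the resulting manifold $Y$.

Let $\theta(R_0)$ equal $R_0^2$ near the core and increase to the constant $1$ within the region where $\chi$ is an angle function. Define $\alpha_0=ds+\theta\,d\chi$ on each $V$ and $\alpha_0=dt$ elsewhere. This is the standard confoliation of the open book. The Thurston--Winkelnkemper construction gives supported contact structures arbitrarily $C^0$-close to $\ker\alpha_0$.

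On $V$, we have $\eta+p\,\alpha_0=dz+p\,\theta\,d\chi$. Since $p\,\partial_z\chi=O(\varepsilon)$, this form is positive on $\partial_z$. Hence $\alpha_0$ and $\eta$ are everywhere independent, and $X=\ker\alpha_0\cap\ker\eta$ is a line field on $Y$. In $V$, its leaves project to graphs over $p\in[-\varepsilon,\varepsilon]$. Outside the solid tori, they are straight lines in the fibers of $M_A$.

\emph{Step 3: closed transversals.}
Call a curve \emph{positive} if both $\alpha_0$ and $\eta$ are positive on it. Call a point \emph{recurrent} if it lies on a closed positive curve, and call two recurrent points equivalent if they lie on a common one. The equivalence classes are open. We claim that every point is recurrent.

The recurrent set is a union of leaves of $X$. To see this, take normal coordinates along a segment of a leaf which are dual to $\alpha_0$ and $\eta$. If we displace the segment by a small multiple of a normal field $w$, then to first order these two forms evaluate on its velocity to that multiple of $\dot w+Bw$, for some matrix function $B$. We can solve $\dot w+Bw=(1,1)$ with $w=0$ at either end, so the segment can be made positive while fixing that end. Now travel along $X$ to a recurrent point, around a closed positive curve, and back along $X$. Perturb the two segments as above. The closed positive curve absorbs the small displacement of their other ends.

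In $V$, the circles on which $z$ and $p$ are constant are positive when $p<0$. Every leaf of $X$ in $V$ reaches this region. So all points of $V$ are recurrent, as are all points whose leaves meet some $V$.

Let $F_t$ be a fiber of $M_A$ with the solid tori removed. If $\ker\eta_t$ has irrational slope, then every leaf in $F_t$ meets some $V$, so $F_t$ is recurrent. Being connected, it lies in one class. This is the class of the positive circle $\{Z=0,\ Q=-1\}$ near $L_1$, which meets every $F_t$. The values of $t$ with irrational slope are dense. So any remaining point lies on a short positive arc with both ends in this one class, and is recurrent too. This proves the claim.

\emph{Step 4: the filling.}
Through each point, choose an embedded closed positive curve and a tubular neighborhood foliated by positive circles. The pull-back of a bump area form from a transverse disk is a closed 2-form. It is non-negative on $\ker\alpha_0$ and on $\ker\eta$, and positive on both near the chosen curve. A finite sum $\Omega$ of such forms is positive on both plane fields everywhere. It is therefore also positive on a supported contact structure $\xi$ close to $\ker\alpha_0$.

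As in \cite{ET}, for small $\varepsilon'>0$ the form $\Omega+\varepsilon'\,d(\tau\alpha_0)$ is symplectic on $[-1,1]\times Y$, where $\tau$ is the first coordinate. It makes this manifold a weak filling of $(Y,\xi)\sqcup(-Y,\ker\eta)$. The second boundary component can be closed off by a symplectic cap with $b_2^+>0$ \cite{El,Et,OS4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
If $\xi$ has a strong filling with $b_2^+>0$, then $c^+(\xi)$ lies outside the image of some power of $U$ \cite{OS4}. Conversely, \cite[Corollary 7.1]{Bal} states that, for these open books, $c^+(\xi)$ lies in the image of every power of $U$ if some FDTC is less than $1$. So if $c^+(\xi)$ does not, then all FDTCs are at least $1$, and Theorem \ref{thm:anosov} provides a weak filling with $b_2^+>0$. Since $b_1(M)=0$, it can be deformed to a strong filling \cite{OO}.
\end{proof}

Step 1 uses the orientability of the invariant foliations, which is automatic here because the genus is one. We do not know whether it can be dispensed with in higher genus.

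\begin{question}
Suppose $\phi$ is pseudo-Anosov, with at least two singularities on each boundary component and all FDTCs at least $1$. Is the supported contact structure weakly fillable, even when the invariant foliations are not orientable?
\end{question}

\end{document}
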